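\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\wrig}{w_{\rm rigid}}

\title{A short proof that rigid loxodromic elements have positive density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a monoid, with normal forms recognized by a finite state automaton, act on a $\delta$-hyperbolic space. Wiest showed that, under suitable hypotheses on the automaton and the action, a positive proportion of the elements with normal form of length at most $l$ are rigid and loxodromic. We give a short, self-contained proof of this theorem. It uses one injection between sets of words and the triangle inequality. It needs no Perron--Frobenius theory, no estimate on words avoiding a given subword, and no classification of isometries. Even the hyperbolicity of the space is not used.
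\end{abstract}

\maketitle

\section{Introduction}

When a group acts on a $\delta$-hyperbolic space, one expects its typical elements to be loxodromic. For elements produced by a random walk, results of this kind were obtained by Maher~\cite{Maher} and Sisto~\cite{Sisto}. For elements chosen uniformly in a large ball, an early result is due to Caruso~\cite{Caruso}: with respect to Garside's generators, a positive proportion of braids are rigid and pseudo-Anosov. Here an element is \emph{rigid} if its normal form can be repeated any number of times and remains a normal form.

Wiest~\cite{Wiest} extended Caruso's result to the following theorem, which is stated precisely in Theorem~\ref{T:main} and Proposition~\ref{P:rigid}.
\smallskip

\noindent{\bf Theorem} (Wiest)\ \ {\sl Let $G$ act on a $\delta$-hyperbolic space $X$. Assume that the normal forms of $G$ are recognized by a suitable automaton, that they follow geodesics in $X$, and that some loop in the main component of the automaton acts loxodromically. Then rigid loxodromic elements have positive lower density with respect to the length of normal forms, and their axes all meet a fixed ball in $X$.}
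\smallskip

The proof in~\cite{Wiest} has three ingredients. Perron--Frobenius asymptotics from~\cite[Lemma~3.5]{Caruso} give a positive proportion of rigid words. A further estimate from the same lemma shows that almost all of these contain a subword which moves the base point far. Finally, such words are shown to be loxodromic by invoking the classification of isometries of hyperbolic spaces, and excluding first the parabolic and then the elliptic case. This last argument is reused in~\cite[Lemma~5.3]{CalvezWiest2}, on which~\cite{Cumplido} relies in turn.

The purpose of this paper is to give a proof which needs none of the three. We build the required subword into the words that we construct, so its frequency is irrelevant. We compare the number of these words directly with the number of all normal forms, without finding the growth of either. And we bound their translation length from below by the triangle inequality, so there are no cases to exclude. The only outside facts used for Theorem~\ref{T:main} are Fekete's subadditivity lemma and the root test for series.

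These ideas have precedents. Obtaining positive density by a bounded modification of each element is the method of Cumplido and Wiest~\cite{CumplidoWiest}. Closest to our construction is the work of Cumplido~\cite{Cumplido} on Artin--Tits groups of spherical type, where a bounded word is appended so as to make an element rigid and make it contain a prescribed subword. In a general automaton appending is not enough, as the beginning of a word may lie outside the main component for an arbitrarily long time. We deal with this by counting in the manner of Bowen~\cite{Bowen} and Climenhaga and Thompson~\cite[Section~5.1]{CT}, who glue words with connectors of fixed length and, in the latter paper, sum over prefixes of smaller growth. Our distance estimate is an easy case of the familiar inequality for chains of points with bounded Gromov products; compare~\cite[Lemma~3.7]{Gouezel}.

Under other hypotheses, loxodromic elements are now known to have density one; see Gekhtman, Taylor and Tiozzo~\cite{GTT}, and the account of recent progress in~\cite{DingYang}. Those results require considerably more machinery, and they do not concern rigid elements.

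\section{Statement of the main result}

We work in the setting of~\cite[Section~2]{Wiest}. Let $G$ be a monoid contained in a category $\hat G$, and let $\cS$ be a finite set of arrows of $\hat G$. The reader will lose nothing by thinking of a group $G=\hat G$ generated by $\cS$. Each element of $G$ is represented by exactly one preferred word over $\cS$, its \emph{normal form}. A word $w$ is \emph{rigid} if $w^n$ is a normal form for every $n\geqslant1$, and an element is rigid if its normal form is.

We assume that the normal forms are the words accepted by a deterministic finite state automaton. Its start state has no incoming edge. It has a fail state, which is not accepting and cannot be left, and which receives in particular all words that are not composable in $\hat G$. A non-fail state is \emph{accessible} if it can be reached from every non-fail state. These states and the edges between them form the \emph{accessible sub-automaton} $\cA$. By definition, a path can leave $\cA$ only by going to the fail state.

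\begin{notation}
A word is \emph{inner} if it labels some path in $\cA$. It is \emph{outer} if, read from the start state, it visits neither $\cA$ nor the fail state. We write $a_n$ and $b_n$ for the numbers of inner and of outer words of length $n$. We write $B(l)$ for the set of elements of $G$ whose normal form has length at most $l$.
\end{notation}

Subwords of inner words are inner, so $a_{i+j}\leqslant a_ia_j$. Hence $\lim a_n^{1/n}$ exists, by Fekete's lemma.

\begin{definition}
The \emph{automatic normal form hypothesis} consists of the following conditions.
\begin{itemize}
\item[(A1)] $\cA$ is non-empty and \emph{recurrent}: for some $r\geqslant1$, every ordered pair of its states, distinct or not, is joined by a path in $\cA$ of length exactly $r$.
\item[(A2)] $\cA$ \emph{dominates} the rest of the automaton: $\limsup b_n^{1/n}<\lim a_n^{1/n}$.
\item[(A3)] There are a word $\wrig$ and an accept state $E$ in $\cA$ such that both $\wrig$ and $\wrig^2$ lead from the start state to $E$.
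\end{itemize}
\end{definition}

By (A1), every state of $\cA$ has an incoming edge and $a_n\geqslant 1$ for all $n$. In particular the start state is not in $\cA$, and the empty word is both inner and outer.

Now let $\hat G$ act on the left by isometries on a geodesic metric space $(X,d)$ with base point $P$. For a composable word $w$ we put
$$\|w\|=d(P,w.P),$$
while $|w|$ denotes the number of letters of $w$. An isometry $\varphi$ is \emph{loxodromic} if its translation length $\tau(\varphi)=\lim\frac1n\, d(P,\varphi^n(P))$ is positive. This limit exists, again by Fekete's lemma.

\begin{definition}
The \emph{geodesic words hypothesis} holds with constant $R\geqslant0$ if, for each normal form $x_1\cdots x_l$ and all $0\leqslant i\leqslant k\leqslant j\leqslant l$, the point $x_1\cdots x_k.P$ is within distance $R$ of every geodesic from $x_1\cdots x_i.P$ to $x_1\cdots x_j.P$. We say that \emph{there are interesting loxodromic actions} if the label of some loop in $\cA$ acts loxodromically.
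\end{definition}

The next statement is~\cite[Theorem~2.10]{Wiest}, except that $X$ is not required to be hyperbolic.

\begin{theorem}\label{T:main}
Let $G\subset\hat G$ be as above, with $\hat G$ acting by isometries on a geodesic metric space $X$. Assume the automatic normal form hypothesis, the geodesic words hypothesis, and the existence of interesting loxodromic actions. Then
$$
\liminf_{l\to\infty}\frac{\#\{g\in B(l) : g\text{ is rigid and acts loxodromically on }X\}}{\#B(l)}>0 .
$$
\end{theorem}

We also recover the information on rigid elements in~\cite[Proposition~2.11]{Wiest}. We call $X$ \emph{$\delta$-hyperbolic} if each side of a geodesic triangle lies in the $\delta$-neighbourhood of the other two. An \emph{axis} of a loxodromic element $g$ is a bi-infinite geodesic at finite Hausdorff distance from $\{g^k.P:k\in\mathbb Z\}$.

\begin{proposition}\label{P:rigid}
Under the hypotheses of Theorem~\ref{T:main}, let $g\in G$ be rigid.
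\begin{enumerate}
\item Either $g$ is loxodromic, or $d(P,g^k.P)\leqslant2R$ for all $k\geqslant 1$. In particular, $g$ is not parabolic.
\item For all $k\geqslant1$, every geodesic from $g^{-k}.P$ to $g^k.P$ passes within $R$ of $P$.
\item If $g$ is loxodromic and $X$ is $\delta$-hyperbolic, then every axis of $g$ passes within $R+2\delta$ of $P$.
\end{enumerate}
\end{proposition}

In~\cite{Wiest} the constant in (1) is $3R$. The constant in (3) is given there as $R$, but what the argument there establishes is (2). For an arbitrary axis some error term is necessary; see Section~\ref{S:ladder}.

\section{Proofs}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The first step is to show that, for any inner word, a definite proportion of normal forms are rigid and contain it.

\begin{lemma}\label{L:count}
Fix an inner word $z$. Let $s_l$ be the number of normal forms of length $l$, and let $t_l$ be the number of those which are rigid and contain $z$ as a subword. Put
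$$m=|\wrig|+|z|+4r,\qquad K=\sum_{k\geqslant0}\frac{b_k}{a_k}.$$
Then $K$ is finite, and for all $l\geqslant m$ we have $t_l\geqslant1$ and $s_l\leqslant K\,(\#\cS)^m\,t_l$.
\end{lemma}

\begin{proof}
The series converges by (A2) and the root test.

Let $u$ and $v$ be inner words of lengths $i$ and $j$. By (A1) we can choose words $c_0,c_1,c_2,c_3$ of length $r$ such that $c_0zc_1uc_2vc_3$ labels a loop at $E$. By (A3), the word $\wrig$ leads from the start state to $E$, and also from $E$ to $E$. The same is therefore true of
$$\wrig\;c_0\,z\,c_1\,u\,c_2\,v\,c_3 ,$$
so this word is rigid. It contains $z$ and has length $i+j+m$. For fixed $i$ and $j$, the words $u$ and $v$ can be read off from it at fixed positions. Thus
\begin{equation}\label{E:glue}
1\leqslant a_i\,a_j\leqslant t_{i+j+m}.
\end{equation}

Now take a normal form of length $n+m$, with $n\geqslant0$, and let $k\leqslant n$ be maximal such that its prefix of length $k$ is outer. If $k<n$, then the next letter leads into $\cA$, and the path stays there from then on. So in all cases the normal form consists of an outer word of length $k$, one letter, an inner word of length $n-k$, and $m-1$ more letters. Using~\eqref{E:glue}, we obtain
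\[
s_{n+m}\ \leqslant\ (\#\cS)^m\sum_{k=0}^n b_k\,a_{n-k}
\ \leqslant\ (\#\cS)^m\sum_{k=0}^n\frac{b_k}{a_k}\,t_{n+m}
\ \leqslant\ K\,(\#\cS)^m\,t_{n+m}.\qedhere
\]
\end{proof}

The second step is to bound the translation length of such words.

\begin{lemma}\label{L:far}
If a normal form is cut into consecutive, possibly empty, subwords $w_1,\dots,w_p$, then
\begin{equation}\label{E:add}
\|w_1\cdots w_p\|\ \geqslant\ \|w_1\|+\dots+\|w_p\|-2R(p-1).
\end{equation}
Consequently, a rigid word $w$ containing a subword $z$ satisfies $\tau(w)\geqslant\|z\|-4R$.
\end{lemma}

\begin{proof}
If $uv$ is a prefix of a normal form, then $u.P$ is within $R$ of a point $Q$ on a geodesic from $P$ to $uv.P$. As $d(u.P,uv.P)=\|v\|$, we get
$$\|uv\|=d(P,Q)+d(Q,uv.P)\geqslant(\|u\|-R)+(\|v\|-R).$$
Applying this with $u=w_1\cdots w_{i-1}$ and $v=w_i$, for $i=2,\dots,p$, gives~\eqref{E:add}.

If $w=xzy$ is rigid, then $w^n=x\cdot z\cdot yx\cdot z\cdots yx\cdot z\cdot y$ is a normal form cut into $2n+1$ pieces, of which $n$ are copies of $z$. So $\|w^n\|\geqslant n\|z\|-4Rn$.
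\end{proof}

To conclude, take the label of a loxodromic loop in $\cA$, and let $z$ be a power of it with $\|z\|>4R$. This is an inner word, and by Lemma~\ref{L:far} every rigid word containing it is loxodromic. Let $T(l)$ be the number of rigid loxodromic elements of $B(l)$. Distinct normal forms represent distinct elements, so $T(l)\geqslant t_m+\dots+t_l$. Lemma~\ref{L:count} now shows that $T(l)\to\infty$ and that
$$\#B(l)\leqslant\#B(m-1)+K\,(\#\cS)^m\,T(l).$$
Hence $\liminf T(l)/\#B(l)\geqslant K^{-1}(\#\cS)^{-m}>0$.
\end{proof}

\begin{remark}
Lemmas~\ref{L:count} and~\ref{L:far} give the same lower bound among the elements whose normal form has length exactly $l$, for every $l\geqslant m$. This is the version of the theorem that is applied to braid groups in~\cite{Wiest}.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{P:rigid}]
Let $w$ be the normal form of $g$.

(1) Cutting $w^{kn}$ into $n$ copies of $w^k$, we get $\|w^{kn}\|\geqslant n(\|w^k\|-2R)$ from~\eqref{E:add}. So $\tau(g)>0$ as soon as $\|w^k\|>2R$ for some $k$.

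(2) As $w^{2k}$ is a normal form, $g^k.P$ is within $R$ of every geodesic from $P$ to $g^{2k}.P$. Now apply the inverse of the isometry $g^k$.

(3) Let $\alpha$ be an axis, and choose $H$ so that each point $g^k.P$ is within $H$ of $\alpha$. Take $k$ with $\|w^k\|>H+R+2\delta$. Form a geodesic quadrilateral from a geodesic $\gamma$ between $g^{-k}.P$ and $g^k.P$, two sides of length at most $H$ joining these points to $\alpha$, and a segment of $\alpha$. The side $\gamma$ lies in the $2\delta$-neighbourhood of the other three, so by (2) one of those three passes within $R+2\delta$ of $P$. The two short sides are at distance at least $\|w^k\|-H>R+2\delta$ from $P$. So it is the segment of $\alpha$.
\end{proof}

\section{Examples}

We look at the constant $K$ in two standard situations, and then at two examples which show the limits of the statements above.

\subsection{Recurrent automata and positive braids}

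If every state other than the start and fail states is accessible, then only the empty word is outer, so $K=1$.

For the positive braid monoid on at least three strands, with Garside's normal form, the outer words are the powers of the half twist $\Delta$, so $K=\sum 1/a_k$. One can take $r=5$ by~\cite{Caruso}, and $R=39$ for the action on the additional length graph by~\cite{CalvezWiest1}. Thus a rigid positive braid is loxodromic on this graph whenever some subword of its normal form moves the base point by more than $156$.

\subsection{A monoid without domination}

Let $G$ be the free commutative monoid on $x$ and $y$, with normal forms $x^iy^j$. Let it act on $\mathbb R$, with $x$ acting trivially and $y$ as the unit translation. In the automaton which remembers the last letter read, $\cA$ is a single state with a loop labelled $y$. All hypotheses of Theorem~\ref{T:main} except (A2) hold, with $\wrig=y$ and $R=0$. However, $a_k=b_k=1$, so the series $K$ diverges. The conclusion also fails: of the $(l+1)(l+2)/2$ elements of $B(l)$, only $y,y^2,\dots,y^l$ are rigid and loxodromic.

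\subsection{A translation of the ladder}\label{S:ladder}

Let $X$ be the ladder graph with vertex set $\mathbb Z\times\{0,1\}$, and let $P=(0,0)$. Let $G$ be the free monoid on one letter $y$, acting by unit translation along the ladder. Two points of the orbit of $P$ are joined by a unique geodesic, which runs along the lower rail. So the hypotheses of Theorem~\ref{T:main} hold with $R=0$. The upper rail is an invariant axis of the rigid element $y$, and its distance from $P$ is $1$. Hence $R+2\delta$ cannot be replaced by $R$ in Proposition~\ref{P:rigid}(3).

\end{document}
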